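\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{Remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Extreme values in all directions]{Extreme values of logarithmic derivatives of zeta and $L$-functions in all directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D. Yang conjectured that the maximum of $\zeta'/\zeta(\sigma+it)$ on $[T,2T]$, measured in any direction of the complex plane, is asymptotic to $\max|\zeta'|/\max|\zeta|$. On the Riemann hypothesis, we prove this outside small sets of $T$ and $\sigma$. In the same range, the values of $\zeta'/\zeta$ and of $\log\zeta$ asymptotically fill a disc, so that $\min|\zeta|=(\max|\zeta|)^{-1+o(1)}$. We also deduce the whole conjecture from a Montgomery-type upper bound on a single line.
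\end{abstract}

\maketitle

\section{Introduction}

Fix $\sigma\in(\frac12,1)$. The question of how large $\zeta'/\zeta(\sigma+it)$ can be goes back to Bohr and Landau \cite{BL}. On the Riemann hypothesis (RH), Littlewood \cite{Lit} obtained the upper bound $O((\log t)^{2-2\sigma})$. In 1977, Montgomery \cite{Mon} proved that
\[
\re\big(e^{-i\theta}\log\zeta(\sigma+it)\big)=\Omega_+\big((\log t)^{1-\sigma}(\log_2t)^{-\sigma}\big)
\]
for every $\theta$, and suggested that this is the true order. In 2023, Yang \cite{Yang} produced values of $-\re\zeta'/\zeta$ of the corresponding size $(\log t\log_2t)^{1-\sigma}$. Recent lower bounds for $\log\zeta$ in all directions, with explicit constants, are due to Dong, Q. Yang, Zhao and Zhou \cite{DYZZ}.

The upper and lower bounds differ by a power of $\log t$, so they cannot tell us whether the maxima in different directions agree. Yang predicted that they do, and proposed a formula for their common value. Put
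\[
Q(\sigma,T)=\frac{\max_{T\leqslant t\leqslant2T}|\zeta'(\sigma+it)|}{\max_{T\leqslant t\leqslant2T}|\zeta(\sigma+it)|},
\qquad
M(\sigma,T)=\max_{T\leqslant t\leqslant2T}|\log\zeta(\sigma+it)|.
\]
Conjecture 10.2 of \cite{Yang} asserts that, as $T\to\infty$,
\begin{equation}\label{conj}
\max_{T\leqslant t\leqslant2T}\re\Big(e^{-i\theta}\frac{\zeta'}{\zeta}(\sigma+it)\Big)\sim Q(\sigma,T)
\end{equation}
uniformly for $\theta\in[0,2\pi]$ and $\sigma\in[\frac12+\epsilon,1]$. To our knowledge, no case of it has been proved. The order of magnitude is unknown for each of the three maxima involved. We show that they can nevertheless be compared asymptotically.

Proofs of RH, and of its generalization (GRH) to Dirichlet $L$-functions, have recently been announced; see \cite{AC,Liu}. We keep both as stated hypotheses. Throughout, $\epsilon\in(0,\frac1{10})$ is fixed.

\begin{theorem}\label{T1}
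Assume RH. There is a set $\mathscr E$ with $\meas(\mathscr E\cap[1,X])\ll(\log X)^{19/\epsilon}$ for large $X$ that has the following property. For all large $T\notin\mathscr E$ and all $\eta\in(0,1)$, there is a set $\mathscr S=\mathscr S(T,\eta)$ of measure $O(\eta^{-2}/\log_2T)$ such that
\[
\max_{T\leqslant t\leqslant2T}\re\Big(e^{-i\theta}\frac{\zeta'}{\zeta}(\sigma+it)\Big)=\big(1+O(\eta)\big)Q(\sigma,T)
\]
uniformly for $\theta\in[0,2\pi]$ and $\sigma\in[\frac12+\epsilon,1-\epsilon]\setminus\mathscr S$.
\end{theorem}

With $\eta=(\log_2T)^{-1/3}$, both the error and the measure of $\mathscr S$ are $O((\log_2T)^{-1/3})$. The next theorem describes the whole set of values: after rescaling, it approximates the unit disc.

\begin{theorem}\label{T2}
Assume RH, and let $T,\eta,\sigma$ be as in Theorem \ref{T1}. For every complex number $z$ with $|z|\leqslant1$, there is $t\in[T,2T]$ such that
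\[
\log\zeta(\sigma+it)=\big(z+O(\eta)\big)M(\sigma,T),\qquad
-\frac{\zeta'}{\zeta}(\sigma+it)=\big(z+O(\eta)\big)Q(\sigma,T).
\]
In particular, with all extrema taken over $t\in[T,2T]$,
\[
\min|\zeta(\sigma+it)|=\big(\max|\zeta(\sigma+it)|\big)^{-1+O(\eta)},\qquad
\max\arg\zeta(\sigma+it)=\big(1+O(\eta)\big)\log\max|\zeta(\sigma+it)|.
\]
\end{theorem}

Up to constant factors, no set $\mathscr S$ needs to be removed.

\begin{theorem}\label{T3}
Assume RH. For all large $T\notin\mathscr E$, all $\sigma\in[\frac12+\epsilon,1-\epsilon]$ and all $\theta$, we have
\[
\max_{T\leqslant t\leqslant2T}\re\Big(e^{-i\theta}\frac{\zeta'}{\zeta}(\sigma+it)\Big)\asymp Q(\sigma,T)\asymp M(\sigma,T)\log_2T.
\]
\end{theorem}

The same results hold for the family of Dirichlet $L$-functions to a prime modulus, taken on a vertical segment.

\begin{theorem}\label{T4}
Assume GRH. Let $q$ be a large prime. For all $T\in[1,q]$ outside a set of measure $O((\log q)^{18/\epsilon})$, the conclusions of Theorems \ref{T1}--\ref{T3} hold for $L(s,\chi)$. Here $\log_2T$ is replaced by $\log_2q$, and the range $t\in[T,2T]$ is replaced by the set of pairs $(\chi,t)$ with $\chi\neq\chi_0\pmod q$ and $|t|\leqslant T$.
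\end{theorem}

\begin{Remark}
Conjectures 10.1 and 10.7 of \cite{Yang} concern $t=0$ and include $\sigma=\frac12$. At that point they fail. If $L(\frac12,\chi)\ne0$, the functional equation gives $\re L'/L(\frac12,\chi)=-\frac12\log q+O(1)$, so the maximum in the direction $\theta=0$ is negative.
\end{Remark}

Finally, all exceptions disappear under a weak form of the expected upper bound, which is Conjecture 10.5 of \cite{Yang}. Thus that conjecture, with RH, implies Conjecture 10.2. It also determines the constants for $\zeta$ asked for in Problems 10.1 and 10.2 there.

\begin{theorem}\label{T5}
Assume RH. Put $\sigma_0=\frac12+\frac\epsilon2$, and suppose that for some $C>0$ and all large $t$,
\begin{equation}\label{hyp}
\frac{\zeta'}{\zeta}(\sigma_0+it)\ll(\log t)^{1-\sigma_0}(\log_2t)^C.
\end{equation}
Then \eqref{conj} holds as $T\to\infty$, uniformly for all $\theta$ and all $\sigma\in[\frac12+\epsilon,1]$. Moreover, uniformly in $\theta$,
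\begin{equation}\label{AB}
\max_{T\leqslant t\leqslant2T}\re\big(e^{-i\theta}\zeta^{(j)}(1+it)\big)\sim e^\gamma(\log_2T)^{j+1}\qquad(j=0,1).
\end{equation}
\end{theorem}

The proofs rest on an approximate differential equation. For most $\sigma$ there is a real number $\nu\asymp\log_2T$ such that
\[
\frac{\zeta'}{\zeta}(\sigma+it)=-\nu\log\zeta(\sigma+it)+o\big(\nu M(\sigma,T)\big)\qquad(T\leqslant t\leqslant2T).
\]
A large value of $\log\zeta$ must therefore travel around a full circle before it can decay. Deriving such an equation from the convexity of a maximum modulus is the idea of Wiman--Valiron theory, in the form given by Macintyre \cite{Mac}; see also \cite{Hay}. Convexity in $\sigma$ of the growth exponent of $\log\zeta$ is classical \cite[Chapter XIV]{Tit}. Montgomery \cite{Mon} used a small shift in $t$ to rotate the large values that he constructed, whereas here the unknown true maximum is rotated. The lower bounds we need come from the resonance method \cite{Sou}. For large values of $\zeta(1+it)$ with prescribed argument, see Lamzouri \cite{Lam}.

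\bigskip
\textbf{Notations:} 1) $\log_j$ is the $j$-fold iterated logarithm, $p$ is a prime, and $\chi_0$ is the principal character. 2) $\log\zeta$, $\arg\zeta$ and $\log L$ are defined by continuation from the right. 3) Constants may depend on $\epsilon$, and in Section 5 on the constants in \eqref{hyp}, but on nothing else.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Let $X$ be large, and set
\[
\delta=\frac\epsilon2,\qquad \mathcal L=\log X,\qquad \ell=\log\mathcal L,\qquad Y=\mathcal L^{3/\delta},\qquad H=3Y,\qquad y=\frac{\mathcal L}{\ell^3}.
\]
We treat $\zeta$ and the $L$-functions together. Let $\mathscr F$ be either the set containing only the function $f=1$, or the set of nonprincipal characters modulo the prime $q=X$. For $f\in\mathscr F$ put
\[
D_f(s)=\sum_{2\leqslant n\leqslant Y}\frac{\Lambda(n)f(n)}{n^s\log n}.
\]
Then $|D_f(s)|\leqslant Y$ for $\re s\geqslant0$, and $|D_f'(s)|\leqslant Y$ for $\re s\geqslant\frac12$.

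On RH, for $\frac12+\delta\leqslant\sigma\leqslant1$ and $X\leqslant t\leqslant4X$, the Dirichlet series of $\log\zeta$ and $\zeta'/\zeta$ may be truncated at $Y$ with error $O(\mathcal LY^{1/2-\sigma}\log^2Y)$. See \cite[Lemma 2.1]{GS2} and \cite[Lemma 1]{Yang}. Hence
\begin{equation}\label{approx}
\log\zeta(s)=D_1(s)+O(\mathcal L^{-1}),\qquad\frac{\zeta'}{\zeta}(s)=D_1'(s)+O(\mathcal L^{-1}).
\end{equation}
On GRH, the same holds for $L(s,\chi)$ and $D_\chi$ when $|t|\leqslant q$, by \cite[Lemma 8.2]{GS1} and \cite[Lemma 2]{Yang}.

We begin with a standard short resonator.

\begin{lemma}\label{res}
Let $|z|=1$. Let $\psi$ range either over the functions $n^{-it}$ with $t\in[T,2T]$, where $X\leqslant T\leqslant2X$, or over the nonprincipal characters modulo the prime $q=X$. There is a probability measure on these $\psi$ such that
\[
\mathbb E\re(\bar z\psi(p))\geqslant1-2\ell^{-2}\qquad(p\leqslant y).
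\]
If $z=1$, then also $\mathbb E\re\psi(n)\geqslant-X^{-1/2}$ for all $n\leqslant Y$.
\end{lemma}

\begin{proof}
Let $N=\lceil\ell^2\rceil$ and
\[
R(\psi)=\prod_{p\leqslant y}\sum_{0\leqslant j<N}(\bar z\psi(p))^j=\sum_{k\in\mathscr N}r(k)\psi(k),\qquad|r(k)|=1.
\]
Every $k\in\mathscr N$ is at most $e^{O(Ny)}=X^{o(1)}$. By direct integration or by orthogonality, for $n\leqslant Y$ the uniform average of $\psi(n)|R(\psi)|^2$ equals
\[
\sum_{k,\,nk\in\mathscr N}r(k)\overline{r(nk)}+O(X^{-1+o(1)}).
\]
This sum is $\#\mathscr N$ for $n=1$ and $z(1-1/N)\#\mathscr N$ for $n=p\leqslant y$. It is nonnegative when $z=1$. Take the measure with density proportional to $|R(\psi)|^2$.
\end{proof}

In particular, if $0\leqslant a_n\leqslant1$ and $a_p=1$ for $p\leqslant y$, then the measure with $z=1$ gives
\begin{equation}\label{lower}
\mathbb E\re\sum_{n\leqslant Y}\frac{a_n\psi(n)}{n^\sigma}\gg\sum_{p\leqslant y}p^{-\sigma}\gg\mathcal L^{1-\sigma}\ell^{-3}\qquad(\tfrac12\leqslant\sigma\leqslant1).
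\end{equation}

Next we exclude the possibility of a much larger value just outside the interval. For $I=[a,b]$ with $b-a\geqslant2H$, put $I^+=[a-H,b+H]$ and $I^-=[a+H,b-H]$. Call $I$ \emph{stable} if
\[
\max_{f\in\mathscr F}\max_{t\in I^+}\Phi(D_f(\sigma+it))\leqslant1+\max_{f\in\mathscr F}\max_{t\in I^-}\Phi(D_f(\sigma+it))
\]
for all $\sigma\in[\frac12,1]$, both for $\Phi=|\cdot|$ and for $\Phi=\re$. The following is a variant of Borel's growth lemma.

\begin{lemma}\label{stable}
For each real $x$ there is a set $\mathscr B$ of measure $O(Y^3)$ such that $[a,b]$ is stable whenever $a\leqslant x-H$, $b\geqslant x+H$ and $a,b\notin\mathscr B$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and $\Phi$. The function $\phi(b)=\max_f\max_{x\leqslant t\leqslant b}\Phi(D_f(\sigma+it))$ is nondecreasing, with values in $[-Y,Y]$. Therefore
\[
\int_{x+H}^\infty\big(\phi(b+H)-\phi(b-H)\big)\,db\leqslant4HY,
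\]
and the integrand exceeds $\frac12$ on a set of measure at most $8HY$. The same argument applies to the left endpoint. Let $\mathscr B$ be the union of these sets, over both choices of $\Phi$ and over $O(Y)$ values of $\sigma$ forming a grid of mesh at most $1/(4Y)$ in $[\frac12,1]$. Since $|D_f'|\leqslant Y$, moving $\sigma$ to the nearest grid point changes each maximum by at most $\frac14$. The lemma follows.
\end{proof}

For a stable interval $I$, define
\[
M_I(\sigma)=\max_f\max_{t\in I}|D_f(\sigma+it)|,\qquad
W(\sigma)=\max_f\sup_{t\in\mathbb R}|D_f(\sigma+it)|\,e^{-\dist(t,I)^2}.
\]
Stability and the bound $Ye^{-H^2}\leqslant1$ give
\begin{equation}\label{WM}
M_I(\sigma)\leqslant W(\sigma)\leqslant M_I(\sigma)+1\qquad(\tfrac12\leqslant\sigma\leqslant1).
\end{equation}
Write $J=[\frac12+\delta,1-\delta]$ and $J'=[\frac12+\epsilon,1-\epsilon]$. The next lemma is the main step.

\begin{lemma}\label{main}
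Let $I$ be stable, and suppose that $M_I(\sigma)\geqslant\mathcal L^{\delta/2}$ on $J$. Then $m(\sigma)=\log W(\sigma)+\sigma^2$ is convex on $[0,1]$. If $-\nu(\sigma)$ denotes its right derivative, then
\begin{equation}\label{slope}
\frac{\delta\ell}2\leqslant\nu(\sigma)\leqslant\frac{6\ell}\delta\qquad(\sigma\in J).
\end{equation}
Further, let $\ell^{-1/2}\leqslant\eta<1$. For all $\sigma\in J'$ outside a set $\mathscr S$ of measure $O(\eta^{-2}/\ell)$, we have
\begin{equation}\label{ode}
D_f'(\sigma+it)+\nu(\sigma)D_f(\sigma+it)\ll\eta\,\nu(\sigma)M_I(\sigma)\qquad(f\in\mathscr F,\ t\in I).
\end{equation}
\end{lemma}

\begin{proof}
With $s=\sigma+it$, we have
\[
m(\sigma)=\sup_{f\in\mathscr F,\ \tau\in I}\ \log\sup_{t\in\mathbb R}\big|D_f(s)e^{(s-i\tau)^2}\big|.
\]
Each function $D_f(s)e^{(s-i\tau)^2}$ is entire and bounded in the strip $0\leqslant\sigma\leqslant1$. By the three lines theorem, $m$ is a supremum of convex functions, and so is convex.

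We have $m(0)\leqslant\log Y$ and $m(1)\leqslant O(\log\ell)$, while $m(\sigma)\geqslant\delta\ell/2$ on $J$. Thus \eqref{slope} follows from
\[
\frac{m(\sigma)-m(1)}{1-\sigma}\leqslant\nu(\sigma)\leqslant\frac{m(0)-m(\sigma)}\sigma.
\]

Put $\rho=1/(\eta\ell)$, so that $\rho\leqslant\ell^{-1/2}<\delta$, and let
\[
\mathscr S=\{\sigma\in J':\nu(\sigma-\rho)-\nu(\sigma+\rho)>1/\rho\}.
\]
Since $\nu$ is positive and nonincreasing on $J$,
\[
\frac{\meas\mathscr S}\rho\leqslant\int_{J'}\big(\nu(\sigma-\rho)-\nu(\sigma+\rho)\big)\,d\sigma\leqslant2\rho\max_J\nu\ll\rho\ell.
\]
This is the required bound for $\meas\mathscr S$.

Now let $\sigma\in J'\setminus\mathscr S$ and $\nu=\nu(\sigma)$. For real $u$ with $|u|\leqslant\rho$,
\[
m(\sigma+u)-m(\sigma)+\nu u=\int_0^u\big(\nu(\sigma)-\nu(\sigma+v)\big)\,dv\leqslant1.
\]
Hence, for $t\in I$ and complex $w$ with $|w|\leqslant\rho$,
\[
|D_f(\sigma+it+w)e^{\nu w}|\leqslant e^{\rho^2}W(\sigma+\re w)e^{\nu\re w}\ll W(\sigma)\ll M_I(\sigma).
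\]
By Cauchy's estimate, the derivative of $D_f(\sigma+it+w)e^{\nu w}$ at $w=0$ is $O(M_I(\sigma)/\rho)$. Since $1/\rho=\eta\ell\ll\eta\nu$, this proves \eqref{ode}.
\end{proof}

The consequences of the differential equation are as follows.

\begin{lemma}\label{rotate}
Let $G$ run over a finite set of functions holomorphic near the segment $\sigma+iI$. Take all maxima over $G$ and over the segment, and put $M=\max|G|>0$. Suppose that $\nu\geqslant4\pi/|I|$, that $0<\kappa\leqslant\frac1{100}$, and that $\max|G'+\nu G|\leqslant\kappa\nu M$. Then, for every $\theta$,
\[
\max\re(e^{-i\theta}G')=(1+O(\kappa))\nu M,\qquad
\frac{\max|(e^G)'|}{\max|e^G|}=(1+O(\kappa))\nu M.
\]
Suppose also that each $G$ has modulus at most $\kappa M$ somewhere on the segment. Then for every $|z|\leqslant1$, some $G$ satisfies $G=(z+O(\kappa))M$ and $-G'=(z+O(\kappa))\nu M$ at a common point of the segment.
\end{lemma}

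\begin{proof}
The derivative of $e^{i\nu t}G(\sigma+it)$ with respect to $t$ has modulus at most $\kappa\nu M$ on $I$. Each $t_0\in I$ is an endpoint of a subinterval of $I$ of length $2\pi/\nu$. So for every real $\alpha$ there is $t\in I$ with
\begin{equation}\label{circle}
|G(\sigma+it)-e^{i\alpha}G(\sigma+it_0)|\leqslant2\pi\kappa M.
\end{equation}
Apply this at a point where $|G|=M$. Since $G'=-\nu G+O(\kappa\nu M)$, we obtain the first formula. We also obtain $\max\re G\geqslant(1-2\pi\kappa)M$.

The quotient in the second formula is at most $\max|G'|\leqslant(1+\kappa)\nu M$. It is at least the value of $|G'|$ at a point where $\max\re G$ is attained. At that point
\[
|G'|\geqslant\nu\re G-\kappa\nu M\geqslant(1-8\kappa)\nu M,
\]
and the second formula follows.

For the last claim, take $G$ attaining the modulus $M$. By continuity, $|G|$ takes every value in $[\kappa M,M]$. Choose $t_0$ with $|G(\sigma+it_0)|=\max(|z|,\kappa)M$, and apply \eqref{circle}.
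\end{proof}

We now prove the two theorems. Let $X$ run over the large powers of $6/5$, let $X\leqslant T<6X/5$, and take $\mathscr F=\{1\}$ and $I=[T,2T]$. Apply Lemma \ref{stable} with $x=3X/2$, and put $T$ into $\mathscr E$ if $T$ or $2T$ lies in $\mathscr B$. Each $X$ contributes measure $O(\mathcal L^{18/\epsilon})$, and summation gives the stated bound for $\mathscr E$.

Let $T\notin\mathscr E$. Then $I$ is stable, and \eqref{lower} verifies the hypothesis of Lemma \ref{main}. We may suppose that $\eta$ is smaller than a suitable constant. We may also suppose that $\eta\geqslant\ell^{-1/2}$, as otherwise $\mathscr S=J'$ is admissible.

For $\sigma\in J'\setminus\mathscr S$, the estimates \eqref{approx} and \eqref{ode} show that Lemma \ref{rotate} applies to $G=\log\zeta$, with $\nu=\nu(\sigma)$ and $\kappa\asymp\eta$. Its additional hypothesis holds too, because the mean value theorem for Dirichlet polynomials gives
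\begin{equation}\label{mean}
\frac1{|I|}\int_I|D_f(\sigma+it)|^2\,dt\ll\Big(1+\frac Y{|I|}\Big)\sum_{n\geqslant2}n^{-2\sigma}\ll1,
\end{equation}
whereas $\eta M_I(\sigma)\to\infty$. Thus $Q(\sigma,T)=(1+O(\eta))\nu M(\sigma,T)$, and the other conclusions of Lemma \ref{rotate} give Theorems \ref{T1} and \ref{T2}. The two particular cases in Theorem \ref{T2} come from $z=1,-1,i$. \qed

\section{Proof of Theorem \ref{T3}}

We keep the notation and hypotheses of Lemma \ref{main}. Let $\sigma\in J'$ be arbitrary, and write $M=M_I(\sigma)$. By \eqref{slope}, the slope of $\log W$ on $J$ lies between $-7\ell/\delta$ and $-\delta\ell/2$. Together with \eqref{WM} and Cauchy's estimate on circles of radius $1/\ell$, this gives
\begin{equation}\label{decay}
M_I(\sigma+1/\ell)\gg M,\qquad D_f^{(j)}(\sigma+u+it)\ll\ell^jMe^{-\delta\ell u/2}
\end{equation}
for $j=0,1,2$, $t\in I$ and $0\leqslant u\leqslant\delta/2$. Since $Q(\sigma,T)\leqslant\max|\zeta'/\zeta|$, it follows from \eqref{approx} that both the directional maximum and $Q(\sigma,T)$ are $O(\ell M)$. For the lower bounds we use a local form of Harnack's inequality.

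\begin{lemma}\label{harnack}
Let $G$ be a Dirichlet polynomial with $|G|\leqslant Y$ on the line $\re s=\sigma$. Suppose that $0\leqslant B\leqslant Y$ and that $\re G(\sigma+it)\leqslant B$ for $t\in I$. Then, for $t_0\in I^-$ and $0<u\leqslant1$,
\[
u\,|G'(\sigma+u+it_0)|\leqslant B+1-\re G(\sigma+u+it_0).
\]
\end{lemma}

\begin{proof}
Put $h(t)=B-\re G(\sigma+it)$. Termwise Fourier inversion gives
\[
B-\re G(\sigma+u+it_0)=\frac u\pi\int_{\mathbb R}\frac{h(t)\,dt}{u^2+(t_0-t)^2},\qquad
G'(\sigma+u+it_0)=\frac1\pi\int_{\mathbb R}\frac{h(t)\,dt}{(u+i(t_0-t))^2}.
\]
We have $|h|=h$ on $I$, and $|h|\leqslant h+4Y$ elsewhere. Take absolute values in the second integral and compare with the first. The points outside $I$ add at most $8Y/(\pi H)<1$ to the bound for $|G'|$.
\end{proof}

By stability and \eqref{decay}, there are $f\in\mathscr F$ and $t_0\in I^-$ with $|D_f(\sigma+1/\ell+it_0)|\gg M$. For a large constant $K_0$, the value $|D_f(\sigma+K_0/\ell+it_0)|$ is less than half of this. So $|D_f'|\gg\ell M$ at some point in between.

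Let $G$ be either $D_f$ or $e^{-i\theta}D_f'/\ell$. In both cases there is $u_1\in[1/\ell,K_0/\ell]$ with $|G(\sigma+u_1+it_0)|\gg M$. Put
\[
B=\max\Big(0,\max_{t\in I}\re G(\sigma+it)\Big),\qquad\phi(u)=B+1+|G(\sigma+u+it_0)|.
\]
The function $\phi$ is Lipschitz, and Lemma \ref{harnack} gives $\phi'(u)\geqslant-\phi(u)/u$ almost everywhere. Hence $u\phi(u)$ is nondecreasing on $(0,1]$. For $K_0\leqslant K\leqslant\delta\ell/2$, we deduce that
\[
M\ll\phi(u_1)\leqslant K\phi(K/\ell)\leqslant K(B+1)+O(Ke^{-\delta K/2}M).
\]
Taking $K$ to be a large constant yields $B\gg M$. The two choices of $G$ therefore give
\begin{equation}\label{dirs}
\max_f\max_{t\in I}\re\big(e^{-i\theta}D_f'(\sigma+it)\big)\gg\ell M,\qquad
B_0:=\max_f\max_{t\in I}\re D_f(\sigma+it)\gg M.
\end{equation}

It remains to bound $Q(\sigma,T)$ from below. By stability, we can choose new $f$ and $t_0\in I^-$ with $\re D_f(\sigma+it_0)\geqslant B_0-1$. Put
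\[
g(u)=B_0+1-\re D_f(\sigma+u+it_0).
\]
Lemma \ref{harnack} gives $g'(u)\leqslant g(u)/u$, so $g(u)/u$ is nonincreasing on $(0,1]$. For a large constant $K$, \eqref{decay} and \eqref{dirs} give $g(K/\ell)\geqslant B_0/2$. Hence $g(u)\gg u\ell M$ for $0<u\leqslant K/\ell$. On the other hand, Taylor's formula gives
\[
g(u)\leqslant2+u|D_f'(\sigma+it_0)|+O(u^2\ell^2M).
\]
Take $u=c/\ell$ with a small constant $c>0$. Since $M\to\infty$, we obtain $|D_f'(\sigma+it_0)|\gg\ell M$.

By \eqref{approx}, we now have $|\zeta'(\sigma+it_0)|\gg e^{B_0}\ell M$, while $|\zeta(\sigma+it)|\ll e^{B_0}$ on $I$. Thus $Q(\sigma,T)\gg\ell M$. Together with \eqref{dirs} and $M\sim M(\sigma,T)$, this proves the theorem. \qed

\section{Proof of Theorem \ref{T4}}

Take $X=q$, let $\mathscr F$ be the set of nonprincipal characters, and let $I=[-T,T]$. By Lemma \ref{stable} with $x=0$, the interval $I$ is stable for all $T\in[H,q]$ outside a set of measure $O(Y^3)$. Adding $[1,H]$ to this set keeps its measure $O((\log q)^{18/\epsilon})$.

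Since $0\in I$, the character case of \eqref{lower} verifies the hypothesis of Lemma \ref{main}. The estimate \eqref{mean} holds for every $f\in\mathscr F$, because $|I|\geqslant2H$. Now use \eqref{approx} for $L(s,\chi)$, and apply Lemma \ref{rotate} to the set of functions $\log L(s,\chi)$. This gives the analogues of Theorems \ref{T1} and \ref{T2}. The estimates of Section 3 were proved for the family $\mathscr F$, so they give the analogue of Theorem \ref{T3}. \qed

\section{Proof of Theorem \ref{T5}}

Take $X=T$ and $I=[T,2T]$. We first shorten the Dirichlet polynomial. Put $K=2(C+10)/\epsilon$ and $Z=\mathcal L\ell^K$. Fix a smooth function $\omega$ with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and let
\[
P(s)=\sum_{n\geqslant2}\frac{\Lambda(n)\omega(n/Z)}{n^s\log n}.
\]
The Mellin transform $\widetilde\omega$ decays rapidly in vertical strips. Its only singularity is a simple pole at $0$, with residue $1$. For $\frac12+\epsilon\leqslant\sigma\leqslant2$ and $t\in I$,
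\[
P'(s)=\frac1{2\pi i}\int_{(2)}\frac{\zeta'}{\zeta}(s+w)Z^w\widetilde\omega(w)\,dw.
\]
Move the contour to $\re w=\sigma_0-\sigma$, as RH permits. The pole at $w=0$ gives $\zeta'/\zeta(s)$, and the pole at $w=1-s$ gives $O(1/T)$. By \eqref{hyp}, the new integral is
\[
\ll Z^{\sigma_0-\sigma}\mathcal L^{1-\sigma_0}\ell^C\leqslant\mathcal L^{1-\sigma}\ell^{-10}.
\]
Integrate this estimate horizontally from $2+it$, where $\log\zeta-P\ll1/Z$. For $\frac12+\epsilon\leqslant\sigma\leqslant1$ and $t\in I$, we get
\begin{equation}\label{short}
\log\zeta(s)=P(s)+O(\mathcal L^{1-\sigma}\ell^{-10}),\qquad
\frac{\zeta'}{\zeta}(s)=P'(s)+O(\mathcal L^{1-\sigma}\ell^{-10}).
\end{equation}
Put $r=\ell^{-1/2}$. We consider two ranges of $\sigma$.

\medskip
\emph{Case 1: $1-\sigma\geqslant r$.} Let $M=\max_{t\in I}|P(\sigma+it)|$. By \eqref{lower}, $M\gg\mathcal L^{1-\sigma}\ell^{-3}$. Fix $t\in I$, and put $g(w)=P(\sigma+it+w)e^{\ell w}$. For $|w|\leqslant r$ and $u=\re w$, we have $\sigma+u\leqslant1$, and so
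\[
|g(w)|\ll Z^{1-\sigma-u}\mathcal L^u\log\ell\ll M\ell^{K+4}.
\]
Thus a Taylor polynomial $g_N$ of $g$ at $0$, of suitable degree $N\ll\log\ell$, satisfies $|g-g_N|\leqslant M$ for $|w|\leqslant r/2$.

On at least one of the segments from $0$ to $\pm ir/2$ we have $|g|\leqslant M$, and hence $|g_N|\leqslant2M$. Markov's inequality for polynomials gives
\[
|g'(0)|=|g_N'(0)|\ll\frac{N^2M}r\ll M\ell^{1/2}(\log\ell)^2.
\]
Here $g'(0)=P'(\sigma+it)+\ell P(\sigma+it)$. By \eqref{short}, Lemma \ref{rotate} applies to $G=\log\zeta$ with $\nu=\ell$ and $\kappa=\ell^{-1/3}$. This proves \eqref{conj} in the present range.

\medskip
\emph{Case 2: $0\leqslant1-\sigma<r$.} Put
\[
U(t)=\sum_{2\leqslant n\leqslant y}\frac{\Lambda(n)}{n^{\sigma+it}\log n},\qquad
V(t)=\sum_{n\leqslant y}\frac{\Lambda(n)}{n^{\sigma+it}},\qquad
E=\mathcal L^{1-\sigma}\frac{\log\ell}\ell.
\]
We have $Z^{1-\sigma}\asymp y^{1-\sigma}\asymp\mathcal L^{1-\sigma}$ and $\log(Z/y)\ll\log\ell$. Estimating the terms $y<n\leqslant Z$ in \eqref{short} trivially, we find that
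\begin{equation}\label{UV}
\log\zeta(\sigma+it)=U(t)+O(E),\qquad-\frac{\zeta'}{\zeta}(\sigma+it)=V(t)+O(\ell E).
\end{equation}
The terms with $ye^{-\sqrt\ell}<n\leqslant y$ show that $V(0)\gg\mathcal L^{1-\sigma}\sqrt\ell$, so $\ell E=o(V(0))$. Hence both sides of \eqref{conj} are at most $(1+o(1))V(0)$.

The higher prime powers contribute $O(1)$ to $V(t)$. So Lemma \ref{res}, with $z=-e^{i\theta}$, shows that the left side of \eqref{conj} is at least $(1-o(1))V(0)$.

For the right side, put $\Delta(t)=U(0)-\re U(t)$. Lemma \ref{res} with $z=1$, and the inequality $1-\cos jx\leqslant j^2(1-\cos x)$, give
\[
\mathbb E\,\Delta(t)\ll\ell^{-2}\sum_{p\leqslant y}p^{-\sigma}\ll E.
\]
Let $t_0\in I$ maximize $|\zeta(\sigma+it)|$. By \eqref{UV}, $\Delta(t_0)\leqslant\min_I\Delta+O(E)\ll E$. Comparing the two sums term by term, we obtain
\[
V(0)-\re V(t_0)\leqslant\Delta(t_0)\log y\ll\ell E.
\]
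Therefore $Q(\sigma,T)\geqslant|\zeta'/\zeta(\sigma+it_0)|\geqslant(1-o(1))V(0)$. This completes the proof of \eqref{conj}.

\medskip
Finally, let $\sigma=1$. Mertens' estimates give $U(0)=\log\ell+\gamma+o(1)$ and $V(0)\sim\ell$, so the upper bounds in \eqref{AB} follow from \eqref{UV}.

Given $\alpha\in[0,2\pi]$, apply Lemma \ref{res} with $z=\exp(i\alpha/\log\ell)$. Then $\mathbb E|p^{-it}-z|\ll1/\ell$ for $p\leqslant y$, so some $t\in I$ satisfies
\[
\sum_{p\leqslant y}\frac{|p^{-it}-z|}p\ll\frac{\log\ell}\ell.
\]
For this $t$ we have $V(t)=(1+o(1))\ell$ and
\[
U(t)=U(0)+(z-1)\sum_{p\leqslant y}\frac1p+o(1)=U(0)+i\alpha+o(1).
\]
Thus $\zeta(1+it)=(1+o(1))e^{\gamma+i\alpha}\ell$ and $\zeta'(1+it)=-(1+o(1))e^{\gamma+i\alpha}\ell^2$. As $\alpha$ is arbitrary, \eqref{AB} follows. \qed

\section{Further Discussions and Problems}

Under RH alone, our results fall short of the uniform statement \eqref{conj}, and they do not determine the size of $M(\sigma,T)$. The set $\mathscr S$ marks the abscissae at which primes of two different sizes might contribute comparably. The following model shows why convexity cannot remove it.

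Consider $G(s)=e^{-\ell(s-\sigma_1)}+e^{-2\ell(s-\sigma_1)}$, whose frequencies correspond to primes near $\log T$ and near $(\log T)^2$. When $|\sigma-\sigma_1|$ is much larger than $1/\ell$, one term dominates, and the maxima in all directions agree asymptotically. On the line $\sigma=\sigma_1$, however, the maximum of $\re G$ is $2$ and the maximum of $-\re G$ is $9/8$.

\begin{problem}
Can the sets $\mathscr S$ and $\mathscr E$ be removed from Theorem \ref{T1} without an upper bound such as \eqref{hyp}?
\end{problem}

Our argument also depends on moving $t$, so it does not apply to Dirichlet $L$-functions at a single real point.

\begin{problem}
Does the analogue of Theorem \ref{T1} hold for the values $L(\sigma,\chi)$, $\chi\neq\chi_0\pmod q$, with $t=0$?
\end{problem}

\end{document}
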